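# A short proof of Caldero's theorem on adapted algebras

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** *A reduced decomposition of the longest element of a Weyl group determines a family of quantum flag minors in $\mathbb C_q[U^-]$. A theorem of Caldero asserts that their monomials form, up to powers of $q$, a maximal multiplicative subset of the dual canonical basis. We deduce this theorem, for every semisimple Lie algebra and every reduced decomposition, from the Leibniz rule and one inequality of $\mathfrak{sl}_2$-theory. Of the canonical basis we use only its compatibility with multiplication by powers of a Chevalley generator.*

## 0. Introduction.

**0.1.** Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a complex semisimple Lie algebra, let $U^-$ be the unipotent group with Lie algebra $\mathfrak n^-$, and put $N=\dim U^-$. The quantized function algebra $\mathbb C_q[U^-]$ is the graded dual of $U_q(\mathfrak n^-)$. It therefore has a basis $\mathcal B^*$ dual to the canonical basis $\mathcal B$ of Kashiwara and Lusztig, [9], [18].

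Write $f\doteq g$ when $f\in q^{\mathbb Z}g$. One says that $f$ and $g$ *$q$-commute* if $fg\doteq gf$, and that $b,b'\in\mathcal B^*$ are *multiplicative* if $bb'\in q^{\mathbb Z}\mathcal B^*$.

**0.2.** Berenstein and Zelevinsky, [3], conjectured that these two conditions agree on $\mathcal B^*$. This is false in general, [15], but it holds on large subalgebras. Each reduced decomposition $\tilde w_0$ of the longest element of the Weyl group gives $N$ quantum flag minors $X_1,\dots,X_N$, which generate an algebra $A_{\tilde w_0}$. Caldero's theorem, [5, Theorem 2.2], says that $A_{\tilde w_0}$ is *adapted*: the monomials in the $X_r$ lie in $q^{\mathbb Z}\mathcal B^*$ (multiplicativity), and no further element of $\mathcal B^*$ is multiplicative with all of them (maximality).

**0.3.** Let us review the earlier proofs. In [5], multiplicativity rests on the path model, Demazure crystals, a congruence modulo $q$ due to Leclerc, Nazarov and Thibon, [16], the bar involution, and the $q$-commutation relations of [4]. Maximality is approached through a PBW filtration and the localization theorem of [4]; see 4.1 for a comment on that step. Kimura, [13], proves multiplicativity for symmetrizable Kac–Moody algebras by means of PBW bases and crystals.

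Multiplicativity is also a case of the theorem that quantum cluster monomials are dual canonical, [8], [19], [20]. In symmetric type, Kashiwara and Kim, [10], deduce maximality for every cluster from monoidal categorification and the Laurent phenomenon. See [11] for non-symmetric quiver Hecke algebras.

The arguments closest to ours concern a single minor. Baumann, Kamnitzer and Knutson, [2, Remark 2.10], and McNamara, [19, §§3–4], show that a minor belongs to every basis having properties like those of 1.3 below. Baumann, Gaussent and Littelmann, [1, Proposition 7.2], treat monomials for the Mirković–Vilonen basis, under a condition on the reduced word.

**0.4.** This article contains the following.

1) A proof of Caldero's theorem, see Theorem 2.4, which uses none of the tools listed in the first two paragraphs of 0.3. We work with nonnegative integers that add under multiplication. One of them, the *jump*, vanishes on the minors and hence on their monomials. An element of jump zero belongs to $\mathcal B^*$ as soon as its top derivative does, and multiplicativity follows by induction along the word. A second family of such integers reads off the exponents of a monomial, and this gives maximality. The $q$-commutation of the minors comes out as a consequence.

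2) Two complements, not needed for 1). The jump also yields the localization theorem, and it shows that a homogeneous element which $q$-commutes with all the $X_r$ is proportional to a monomial.

Several ingredients are classical. Top derivatives and strings go back to [3], see also [17]. The jump and its nonnegativity are familiar for the crystal $B(\infty)$, [12], and for simple modules over quiver Hecke algebras, [14]. The name comes from [14], where vanishing of the jump is related to commutation with a generator, as in 3.2. What shortens the proof is to use the jump on *arbitrary* homogeneous elements, where its vanishing controls the whole expansion in $\mathcal B^*$.

## 1. Notations and recollection on the dual canonical basis.

**1.1.** We denote by $\alpha_i$, $\alpha_i^\vee$, $\varpi_i$, $s_i$ the simple roots, simple coroots, fundamental weights and simple reflections, by $W$ the Weyl group and by $w_0$ its longest element. The invariant form satisfies $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The ground field $\mathbb K$ is $\mathbb C(q)$, to which a root of $q$ may be adjoined.

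The algebra $\mathbf U=U_q(\mathfrak n^-)$ has generators $F_i$, with divided powers $F_i^{(m)}=F_i^m/[m]_{q_i}!$. For $\lambda$ dominant, $V_q(\lambda)$ is the simple module with highest weight vector $v_\lambda$. We use three textbook facts, see [7, Chapters 2, 5, 8].

**(U1)** The map $\mathbf U\to V_q(\lambda)$, $u\mapsto uv_\lambda$, is onto, with kernel $\sum_l\mathbf UF_l^{\langle\lambda,\alpha_l^\vee\rangle+1}$.

**(U2)** If $c=\langle\mu,\alpha_i^\vee\rangle\ge0$, then $F_i^c:V_q(\lambda)_\mu\to V_q(\lambda)_{s_i\mu}$ is bijective. In particular the set of weights is $W$-stable.

**(U3)** The words of length at most $h$ in the $F_i$ span a space of dimension $O(h^N)$.

**1.2.** Let $R=\mathbb C_q[U^-]$ be the graded dual of $\mathbf U$. The Drinfeld pairing identifies it with the algebra $U_q(\mathfrak n)$, which is a domain, [6, §1]. We call $f\in R$ *homogeneous* of weight $\mathrm{wt}f=\beta$ if it is nonzero and vanishes on all weight spaces of $\mathbf U$ other than $\mathbf U_{-\beta}$. The elements of weight $0$ are scalars. Define
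$$(\partial_if)(u)=f(F_iu),\qquad(\partial_i^*f)(u)=f(uF_i),\qquad\partial_i^{(m)}=\partial_i^m/[m]_{q_i}!.$$
Plainly $\partial_i$ commutes with every $\partial_l^*$, and an element killed by all the $\partial_l^*$ is a scalar. For homogeneous $f$ and $g$, the Leibniz rules, [18, 1.2.13], read
$$\partial_i(fg)=\partial_i(f)\,g+q^{(\alpha_i,\mathrm{wt}f)}f\,\partial_i(g),\qquad\partial_i^*(gf)=g\,\partial_i^*(f)+q^{(\alpha_i,\mathrm{wt}f)}\partial_i^*(g)\,f.$$
By the $q$-binomial formula,
$$\partial_i^{(m)}(fg)=\sum_{a+c=m}q_i^{\,c(\langle\mathrm{wt}f,\alpha_i^\vee\rangle-a)}\,\partial_i^{(a)}(f)\,\partial_i^{(c)}(g),\tag{1.2.1}$$
and $\partial_i^*$ obeys the same formula in the opposite algebra.

For homogeneous $f$, put
$$\varepsilon_i(f)=\max\{m:\partial_i^mf\ne0\},\qquad\varepsilon_i^*(f)=\max\{m:(\partial_i^*)^mf\ne0\},\qquad\tau_if=\partial_i^{(\varepsilon_i(f))}f.$$
We call $\tau_if$ the *top derivative* of $f$. The sum (1.2.1) has exactly one nonzero term for $m=\varepsilon_i(f)+\varepsilon_i(g)$, and none for larger $m$. Hence
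$$\varepsilon_i(fg)=\varepsilon_i(f)+\varepsilon_i(g),\qquad\varepsilon_i^*(fg)=\varepsilon_i^*(f)+\varepsilon_i^*(g),\qquad\tau_i(fg)\doteq\tau_i(f)\,\tau_i(g).\tag{1.2.2}$$

**1.3.** The canonical basis consists of weight vectors and contains $1$. The only other property we need is the following, [18, 14.3.2 and 14.4.3].

**Theorem.** *The subspaces $F_i^m\mathbf U$ and $\mathbf UF_i^m$ are spanned by subsets of $\mathcal B$. Left multiplication by $F_i^{(m)}$, from $\mathbf U/F_i\mathbf U$ to $F_i^m\mathbf U/F_i^{m+1}\mathbf U$, restricts to a bijection between the bases induced by $\mathcal B$.* ◇

The kernels of $\partial_i^m$ and $(\partial_i^*)^m$ are the annihilators of $F_i^m\mathbf U$ and $\mathbf UF_i^m$. Transposing the theorem therefore gives:

**(B1)** If $b\in\mathcal B^*$ occurs in the expansion of a homogeneous $f$, then $\varepsilon_i(b)\le\varepsilon_i(f)$ and $\varepsilon_i^*(b)\le\varepsilon_i^*(f)$.

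**(B2)** For each $m$, the map $\tau_i$ sends $\{b\in\mathcal B^*:\varepsilon_i(b)=m\}$ injectively into $\mathcal B^*$.

## 2. Adapted algebras.

**2.1.** The *jump* of a homogeneous element $f$ at $i$ is
$$J_i(f)=\varepsilon_i(f)+\varepsilon_i^*(f)-\langle\mathrm{wt}f,\alpha_i^\vee\rangle.$$

**Lemma.** *We have $J_i(f)\ge0$.*

*Proof.* Put $\lambda=\sum_l\varepsilon_l^*(f)\varpi_l$, $\mu=\lambda-\mathrm{wt}f$ and $c=-\langle\mu,\alpha_i^\vee\rangle$. Then $J_i(f)=\varepsilon_i(f)-c$, so we may assume $c>0$. By (U1), $f(u)=\xi(uv_\lambda)$ for a linear form $\xi$ on $V_q(\lambda)$, and $\xi$ is nonzero on $V_q(\lambda)_\mu$. By (U2), this weight space lies in $F_i^c\mathbf Uv_\lambda$. Thus $\partial_i^cf\ne0$. ◇

**Proposition.** *Let $f$ be homogeneous with $J_i(f)=0$. If $\tau_if\in\mathcal B^*$, then $f\in\mathcal B^*$.*

*Proof.* Write $f=\sum\kappa_bb$, with $b\in\mathcal B^*$ and all $\kappa_b\ne0$. Each $b$ has the weight of $f$, and $J_i(b)\ge0=J_i(f)$. Both inequalities in (B1) must therefore be equalities. It follows that $\tau_if=\sum\kappa_b\,\tau_ib$, and by (B2) the $\tau_ib$ are distinct elements of $\mathcal B^*$. So the sum has a single term, with coefficient $1$. ◇

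**2.2.** From now on $\tilde w_0=s_{i_1}\cdots s_{i_N}$ is a fixed reduced decomposition of $w_0$. For homogeneous $f$, put
$$f_{[0]}=f,\qquad f_{[k]}=\tau_{i_k}f_{[k-1]},\qquad d(f)=\sum_l\varepsilon_l^*(f).$$
We attach to $f$ three vectors $\mathbf t(f)$, $\mathbf j(f)$, $\mathbf a(f)$, whose entries, for $1\le k\le N$, are
$$t_k(f)=\varepsilon_{i_k}(f_{[k-1]}),\qquad j_k(f)=J_{i_k}(f_{[k-1]}),\qquad a_k(f)=d(f_{[k-1]})-d(f_{[k]}).$$
The vector $\mathbf t(f)$ is the *string* of $f$.

All three vectors lie in $\mathbb Z_{\ge0}^N$. For $\mathbf j$ this is Lemma 2.1. For $\mathbf a$ it holds because $\partial_i$ commutes with $\partial_l^*$, and so cannot increase $\varepsilon_l^*$. The three vectors are unchanged when $f$ is rescaled. By (1.2.2) we have $(fg)_{[k]}\doteq f_{[k]}g_{[k]}$, and *the three vectors are additive on products.*

We now define the flag minors. Fix $r$ with $1\le r\le N$, and put $\varpi=\varpi_{i_r}$ and $\mu_k=s_{i_{k+1}}\cdots s_{i_r}\varpi$ for $0\le k\le r$. For $1\le k\le r$ the root $\gamma_k=s_{i_r}\cdots s_{i_{k+1}}\alpha_{i_k}$ is positive, since the word is reduced. Consequently
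$$c_k:=\langle\mu_k,\alpha_{i_k}^\vee\rangle=\langle\varpi,\gamma_k^\vee\rangle\ge0,\qquad c_r=1.$$
Moreover $\mu_k+\alpha_{i_k}$ is not a weight of $V_q(\varpi)$, because it is conjugate to $\varpi+\gamma_k$.

Set $v_r=v_\varpi$ and $v_{k-1}=F_{i_k}^{(c_k)}v_k$. By (U2), $v_k$ is a basis of the weight space $V_q(\varpi)_{\mu_k}$. Define $D_k\in R$ by letting $D_k(u)v_k$ be the component of $uv_\varpi$ in this space. The $r$-th *quantum flag minor* is $X_r=D_0$, the matrix coefficient of the extremal weight $s_{i_1}\cdots s_{i_r}\varpi_{i_r}$.

Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\mathbb Z^N$.

**Lemma.** *We have:*

*(i) $(X_r)_{[N]}=1$, $t_r(X_r)=1$, and $t_k(X_r)=0$ for $k>r$;*

*(ii) $\mathbf j(X_r)=0$ and $\mathbf a(X_r)=\mathbf e_r$.*

*Proof.* Let $1\le k\le r$ and $i=i_k$. By construction $\partial_i^{(c_k)}D_{k-1}=D_k$. Also $\partial_iD_k=0$, since $\mu_k+\alpha_i$ is not a weight. Thus $\varepsilon_i(D_{k-1})=c_k$ and $\tau_iD_{k-1}=D_k$. The successive top derivatives of $X_r$ are therefore $D_0,\dots,D_{r-1}$, followed by $D_r=1,\dots,1$. This gives (i).

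The weight of $D_{k-1}$ is $\varpi-\mu_{k-1}=c_k\alpha_{i_k}+\dots+c_r\alpha_{i_r}\ne0$, so $d(D_{k-1})\ge1$. By (U1), $\varepsilon_l^*(D_{k-1})\le\langle\varpi,\alpha_l^\vee\rangle$ for all $l$. These upper bounds add up to $1$, so they are all attained. Hence
$$d(D_{k-1})=1,\qquad J_i(D_{k-1})=c_k+\langle\mu_{k-1},\alpha_i^\vee\rangle=0.$$
Since $d$ and all the jumps vanish on $1$, we obtain (ii). ◇

For $\mathbf m\in\mathbb Z_{\ge0}^N$ put $X^{\mathbf m}=X_1^{m_1}\cdots X_N^{m_N}$. Let $T$ be the matrix with columns $\mathbf t(X_r)$. It is unitriangular by (i), hence invertible over $\mathbb Z$. Additivity gives
$$(X^{\mathbf m})_{[N]}\doteq1,\qquad\mathbf t(X^{\mathbf m})=T\mathbf m,\qquad\mathbf j(X^{\mathbf m})=0,\qquad\mathbf a(X^{\mathbf m})=\mathbf m.\tag{2.2.1}$$
The same formulas hold if the factors of $X^{\mathbf m}$ are multiplied in any other order.

**2.3.** It is classical that strings separate the elements of $\mathcal B^*$, [3], [17]. We include a proof, since a dimension count suffices.

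**Lemma.** *For every homogeneous $f$, the element $f_{[N]}$ is a scalar. The map $\mathbf t$ is injective on $\mathcal B^*$.*

*Proof.* The operator $\partial^{(\mathbf t)}=\partial_{i_N}^{(t_N)}\cdots\partial_{i_1}^{(t_1)}$ sends an element $g$ of string $\mathbf t$ to $g_{[N]}\ne0$, and it kills the elements of lexicographically smaller string. So homogeneous elements with distinct pairs (weight, string) are linearly independent.

For $g=X^{\mathbf m}f^p$ we have
$$\mathrm{wt}\,g-\sum_kt_k(g)\alpha_{i_k}=p\,\mathrm{wt}f_{[N]},\qquad\mathbf t(g)=T\mathbf m+p\,\mathbf t(f).$$
If $\mathrm{wt}f_{[N]}\ne0$, the weight and string of $g$ thus determine $p$ and $\mathbf m$. Taking all exponents less than $h$, we get $h^{N+1}$ independent elements whose weights have height $O(h)$. This contradicts (U3).

For $b\in\mathcal B^*$, all the $b_{[k]}$ lie in $\mathcal B^*$ by (B2), so $b_{[N]}=1$. By (B2) again, $b_{[k]}$ and $t_k(b)$ determine $b_{[k-1]}$. ◇

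**2.4.** The following notion is that of [5, 2.2].

**Definition.** A subalgebra of $R$ is *adapted* if it has a basis $P^*\subset\mathcal B^*$ with two properties:

(i) (multiplicativity) every product of elements of $P^*$ lies in $q^{\mathbb Z}\mathcal B^*$;

(ii) (maximality) every $b\in\mathcal B^*\setminus P^*$ fails to be multiplicative with some element of $P^*$.

Let $A_{\tilde w_0}$ be the subalgebra, and $S_{\tilde w_0}$ the multiplicative set, generated by $X_1,\dots,X_N$.

**Theorem** (Caldero)**.** *The $X_r$ belong to $\mathcal B^*$ and pairwise $q$-commute. There are pairwise distinct elements $b_{\mathbf m}\in\mathcal B^*$, $\mathbf m\in\mathbb Z_{\ge0}^N$, such that $X^{\mathbf m}\doteq b_{\mathbf m}$. The algebra $A_{\tilde w_0}$ is a $q$-polynomial algebra, and it is adapted, with basis $P^*=\{b_{\mathbf m}\}$. The set $S_{\tilde w_0}$ is an Ore set of $A_{\tilde w_0}$, equal to $P^*$ up to powers of $q$.*

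*Proof. Multiplicativity.* Let $f$ be a product of minors, in any order, in which $X_r$ occurs $m_r$ times. By (2.2.1), we may rescale $f$ by a power of $q$ so that $f_{[N]}=1$, and we have $\mathbf j(f)=0$. Proposition 2.1 shows in turn that $f_{[N-1]},\dots,f_{[0]}=f$ belong to $\mathcal B^*$.

The string of $f$ is $T\mathbf m$. By Lemma 2.3, this basis element depends only on $\mathbf m$, and we call it $b_{\mathbf m}$. In particular the $X_r$ $q$-commute. No rescaling is needed for a single minor, so $X_r\in\mathcal B^*$. The $b_{\mathbf m}$ are distinct because $T$ is invertible. They thus form a basis of $A_{\tilde w_0}$, with $b_{\mathbf m}b_{\mathbf n}\doteq b_{\mathbf m+\mathbf n}$. Finally $sA_{\tilde w_0}=A_{\tilde w_0}s$ for $s\in S_{\tilde w_0}$, which gives the Ore condition.

*Maximality.* Let $b\in\mathcal B^*$. As $T$ is invertible over $\mathbb Z$, we can write $\mathbf t(b)=T(\mathbf n-\mathbf m)$ with $\mathbf m,\mathbf n\in\mathbb Z_{\ge0}^N$. Suppose that $b$ and $b_{\mathbf m}$ are multiplicative, in either order. Their product has string $T\mathbf n$, so by Lemma 2.3 it equals $b_{\mathbf n}$ up to a power of $q$. Applying $\mathbf a$, we find
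$$\mathbf n-\mathbf m=\mathbf a(b)\in\mathbb Z_{\ge0}^N.$$
Hence $b_{\mathbf n-\mathbf m}$ is defined. It has the same string as $b$, so $b=b_{\mathbf n-\mathbf m}\in P^*$. ◇

**Remark.** The generator $X^r_{\tilde w_0}$ of [5, 2.1] is the same matrix coefficient as $X_r$, normalized to lie in $\mathcal B^*$. By the theorem, the two are equal.

## 3. Localization and $q$-commutation.

**3.1.** The equality of $A_{\tilde w_0}$ and $R$ after localization comes from [4], and it is an input in [5]. We have not used it. It follows by induction on $\mathbf j$ for the lexicographic order $\prec$, which is a well-ordering of $\mathbb Z_{\ge0}^N$.

**Lemma.** *Let $g$ be homogeneous, with $\mathbf t(g)=T\mathbf n$ and $\mathbf n\in\mathbb Z_{\ge0}^N$. There is a nonzero scalar $\kappa$ such that $h=g-\kappa X^{\mathbf n}$ is either zero, or homogeneous with $\mathbf j(h)\prec\mathbf j(g)$.*

*Proof.* By Lemma 2.3, $g$ and $X^{\mathbf n}$ have the same weight, and we can choose $g'=\kappa X^{\mathbf n}$ with $g'_{[N]}=g_{[N]}$. Assume $h\ne0$. Since $\partial^{(\mathbf t(g))}h=0$, the strings of $h$ and $g$ differ. Let $k$ be the first position where they do.

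Let $p\le k$ and $i=i_p$. Then $h_{[p-1]}=g_{[p-1]}-g'_{[p-1]}$. The two terms have the same weight and the same $\varepsilon_i$, and the second has jump $0$ at $i$. By Lemma 2.1, $\varepsilon_i^*(g'_{[p-1]})\le\varepsilon_i^*(g_{[p-1]})$. Hence
$$\varepsilon_i(h_{[p-1]})\le\varepsilon_i(g_{[p-1]}),\qquad\varepsilon_i^*(h_{[p-1]})\le\varepsilon_i^*(g_{[p-1]}),$$
and the first inequality is strict for $p=k$. So $j_p(h)\le j_p(g)$ for $p<k$, and $j_k(h)<j_k(g)$. ◇

**Proposition.** *The set $S_{\tilde w_0}$ is an Ore set of $R$, and $S_{\tilde w_0}^{-1}A_{\tilde w_0}=S_{\tilde w_0}^{-1}R$.*

*Proof.* Let $L$ be the set of $f\in R$ such that $s'f\in A_{\tilde w_0}$ for some $s'\in S_{\tilde w_0}$. It is a subspace, since the elements of $S_{\tilde w_0}$ $q$-commute. We show that every homogeneous $f$ lies in $L$, by induction on $\mathbf j(f)$. Write $\mathbf t(f)=T(\mathbf n-\mathbf m)$ with $\mathbf m,\mathbf n\in\mathbb Z_{\ge0}^N$, and apply the lemma to $g=X^{\mathbf m}f$. As $\mathbf j(g)=\mathbf j(f)$, we get $h\in L$, whence $g\in L$ and $f\in L$. So $L=R$.

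Given $f\in R$ and $s\in S_{\tilde w_0}$, take $s'$ as above. Then $ss'f\in sA_{\tilde w_0}\subset Rs$, which is the left Ore condition. The right one is obtained in the same way from $g=fX^{\mathbf m}$. The two localizations agree because $L=R$. ◇

**3.2.** Maximality has the following sharper form. For elements of $\mathcal B^*$ in symmetric type it is contained in [10].

**Proposition.** *A homogeneous element $f$ which $q$-commutes with $X_1,\dots,X_N$ is a scalar multiple of $X^{\mathbf a(f)}$.*

*Proof.* Fix $k$ and put $i=i_k$, $g=f_{[k-1]}$, $x=(X_k)_{[k-1]}$ and $\nu=\langle\mathrm{wt}\,g,\alpha_i^\vee\rangle$. By 2.2, $x$ has weight $\alpha_i$ and $\partial_ix=\partial_i^*x=1$. By (1.2.2), $xg=q^egx$ for some integer $e$. Formula (1.2.1) gives
$$\tau_i(xg)=q_i^{\varepsilon_i(g)}\tau_ig,\qquad\tau_i(gx)=q_i^{\nu-\varepsilon_i(g)}\tau_ig,$$
so $q^e=q_i^{2\varepsilon_i(g)-\nu}$. The same computation with $\partial_i^*$ in the opposite algebra gives $q^{-e}=q_i^{2\varepsilon_i^*(g)-\nu}$. Multiplying the two equalities, we obtain $J_i(g)=0$. Thus $\mathbf j(f)=0$.

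Write $\mathbf t(f)=T(\mathbf n-\mathbf m)$ as before. Since $\mathbf j(X^{\mathbf m}f)=0$, Lemma 3.1 forces $X^{\mathbf m}f=\kappa X^{\mathbf n}$. Then $\mathbf n=\mathbf m+\mathbf a(f)$, and we cancel $X^{\mathbf m}$. ◇

## 4. An example and other bases.

**4.1. Example.** Take $\mathfrak g$ of type $A_2$ and $\tilde w_0=s_1s_2s_1$. Let $x_i\in\mathcal B^*$ be dual to $F_i$. Then $X_1=x_1$, and $(X_2,X_3)$ is the basis dual to $(F_1F_2,F_2F_1)$. The strings of the three minors are $(1,0,0)$, $(1,1,0)$ and $(0,1,1)$.

The string of $x_2$ is $(0,1,0)=T(\mathbf e_2-\mathbf e_1)$. The proof of Theorem 2.4 therefore singles out $X_1$ as an element with which $x_2$ is not multiplicative. Indeed, the Leibniz rule gives $X_1x_2=X_2+q^{-1}X_3$.

This example also shows why the vector $\mathbf a$ is needed. The maximality argument in the preprint version of [5] ends by inferring $\mathbf n\in\mathcal C$ from $\mathbf m\in\mathcal C$ and $\mathbf m+\mathbf n\in\mathcal C$, where $\mathcal C$ is the simplicial cone of Lusztig parameters of $P^*$. The shape of the cone alone does not justify this. Here $\mathcal C$ is generated by $(1,0,0)$, $(0,1,0)$ and $(1,0,1)$, and it does not contain $(1,0,1)-(1,0,0)$. The nonnegativity of $\mathbf a$ supplies the required step.

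**4.2.** Section 2 uses only that $\mathcal B^*$ is a basis of homogeneous elements which contains $1$ and satisfies (B1) and (B2). It also applies unchanged at $q=1$, with $U(\mathfrak n^-)$ and $\mathbb C[U^-]$ in place of $\mathbf U$ and $R$. Hence, for every reduced decomposition of $w_0$, the monomials in the flag minors form a maximal multiplicative subset of every biperfect basis in the sense of [2]. The Mirković–Vilonen basis is biperfect, [2], so it contains these monomials without the condition on the word imposed in [1, Proposition 7.2].

## BIBLIOGRAPHY

[1] P. BAUMANN, S. GAUSSENT and P. LITTELMANN. *Bases of tensor products and geometric Satake correspondence*, J. Eur. Math. Soc. 26 (2024), 919–983.

[2] P. BAUMANN, J. KAMNITZER and A. KNUTSON. *The Mirković–Vilonen basis and Duistermaat–Heckman measures*, Acta Math. 227 (2021), 1–101.

[3] A. BERENSTEIN and A. ZELEVINSKY. *String bases for quantum groups of type $A_r$*, Adv. Soviet Math. 16, Part 1 (1993), 51–89.

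[4] P. CALDERO. *On the $q$-commutations in $U_q(\mathfrak n)$ at roots of one*, J. Algebra 210 (1998), 557–576.

[5] P. CALDERO. *Adapted algebras for the Berenstein–Zelevinsky conjecture*, Transform. Groups 8 (2003), 37–50. References are to the arXiv preprint of April 2001.

[6] C. DE CONCINI and V. G. KAC. *Representations of quantum groups at roots of 1*, Progress in Math. 92 (1990), 471–506.

[7] J. C. JANTZEN. *Lectures on quantum groups*, Graduate Studies in Math. 6, Amer. Math. Soc. (1996).

[8] S.-J. KANG, M. KASHIWARA, M. KIM and S.-J. OH. *Monoidal categorification of cluster algebras*, J. Amer. Math. Soc. 31 (2018), 349–426.

[9] M. KASHIWARA. *On crystal bases of the $q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.

[10] M. KASHIWARA and M. KIM. *Laurent phenomenon and simple modules of quiver Hecke algebras*, arXiv:1811.02237.

[11] M. KASHIWARA, M. KIM, S.-J. OH and E. PARK. *Laurent family of simple modules over quiver Hecke algebras*, Compos. Math. 160 (2024).

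[12] M. KASHIWARA and Y. SAITO. *Geometric construction of crystal bases*, Duke Math. J. 89 (1997), 9–36.

[13] Y. KIMURA. *Quantum unipotent subgroup and dual canonical basis*, Kyoto J. Math. 52 (2012), 277–331.

[14] A. LAUDA and M. VAZIRANI. *Crystals from categorified quantum groups*, Adv. Math. 228 (2011), 803–861.

[15] B. LECLERC. *Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$*, Transform. Groups 8 (2003), 95–104.

[16] B. LECLERC, M. NAZAROV and J.-Y. THIBON. *Induced representations of affine Hecke algebras and canonical bases of quantum groups*, arXiv:math/0011074.

[17] P. LITTELMANN. *Cones, crystals, and patterns*, Transform. Groups 3 (1998), 145–179.

[18] G. LUSZTIG. *Introduction to quantum groups*, Progress in Math. 110, Birkhäuser (1993).

[19] P. J. McNAMARA. *Cluster monomials are dual canonical*, arXiv:2112.04109.

[20] F. QIN. *Dual canonical bases and quantum cluster algebras*, arXiv:2003.13674.

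Keywords: quantum groups, dual canonical basis, flag minors.
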